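# A short proof of the needlet characterization of Laguerre Triebel–Lizorkin and Besov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerkyacharian, Petrushev, Picard and Xu characterized the Triebel–Lizorkin and Besov spaces of Laguerre expansions by their coefficients in a needlet frame built on Gaussian quadrature. We give a short proof from classical formulas. Analysis and synthesis, for both scales of spaces, follow from one pointwise estimate and one maximal lemma. We need no derivative estimates for kernels, no product formula and no asymptotics of Laguerre polynomials. The proof also extends the theorem from $\alpha_i\ge0$ to $\alpha_i>-1$.

## 1. The theorem

Fix $d\ge1$ and $\alpha\in(-1,\infty)^d$. On $\Omega=(0,\infty)^d$ put $\|x\|=\max_i|x_i|$ and $d\mu=\prod_i x_i^{2\alpha_i+1}dx$. All $L^p$ norms refer to $\mu$. In one-variable statements, $\alpha$ denotes a single $\alpha_i$. The Laguerre functions are
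$$\ell_k(x)=\ell_k^\alpha(x)=\Big(\frac{2\,k!}{\Gamma(k+\alpha+1)}\Big)^{1/2}e^{-x^2/2}L_k^\alpha(x^2).$$
Their tensor products $\ell_\nu$, $\nu\in\mathbb N_0^d$, form an orthonormal basis of $L^2$. Let $V_r$ be the span of those with $|\nu|=\sum_i\nu_i\le r$.

Let $\mathcal S$ be the space of Schwartz functions on $\mathbb R^d$ that are even in each variable. Functions on $\Omega$ act on $\mathcal S$ by integration against $\mu$. For $f\in\mathcal S'$ write $\langle f,\phi\rangle=f(\bar\phi)$ and $f_\nu=f(\ell_\nu)$. For a finitely supported $m:\mathbb N_0\to\mathbb C$ put
$$K[m](x,y)=\sum_\nu m(|\nu|)\ell_\nu(x)\ell_\nu(y),\qquad P[m]f=\sum_\nu m(|\nu|)f_\nu\ell_\nu .$$

**Cutoffs.** A *cutoff* is a function $a\in C^\infty(\mathbb R)$ supported in $[1/4,4]$ with no zero in $[1/3,3]$. Put $a_0=\mathbf 1_{\{0\}}$, and $a_j(k)=a(4^{1-j}k)$ for $j\ge1$. Cutoffs $a,b$ are *dual* if $(\bar ab)(t)+(\bar ab)(4t)=1$ on $[1/4,1]$. In that case $\sum_j\bar a_jb_j=1$ on $\mathbb N_0$. Every cutoff $a$ has a dual, given for $t>0$ by $b(t)=a(t)/\sum_{k\in\mathbb Z}|a(4^kt)|^2$.

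**Nodes and tiles.** Fix integers $n_j$ with $2\cdot4^j\le n_j\le C_04^j$ for $j\ge0$. In one variable, with $n=n_j$, let $z_1<\dots<z_n$ be the positive zeros of $\ell_n$. Choose any $z_{n+1}\in[z_n,z_n+2^j]$ and put
$$I_1=\big(0,\tfrac{z_1+z_2}2\big],\qquad I_k=\big(\tfrac{z_{k-1}+z_k}2,\tfrac{z_k+z_{k+1}}2\big]\quad(2\le k\le n).$$
Gaussian quadrature gives weights $\gamma_k>0$ such that $\int g\,d\mu=\sum_k\gamma_kg(z_k)$ whenever $e^{x^2}g(x)$ is a polynomial in $x^2$ of degree less than $2n$.

Taking products of the $z_k$, $I_k$ and $\gamma_k$ over the $d$ coordinates gives a set $X_j$ of $n_j^d$ nodes $\xi$, disjoint tiles $R_\xi\ni\xi$, and weights $c_\xi>0$. For $g,\tilde g\in V_{n_j-1}$,
$$\int g\tilde g\,d\mu=\sum_{\xi\in X_j}c_\xi g(\xi)\tilde g(\xi),\qquad\text{and hence}\qquad c_\xi^{1/2}|g(\xi)|\le\|g\|_2. \tag{1}$$

**Needlets.** Let $a,b$ be dual cutoffs. For $\xi\in X_j$ put
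$$\varphi_\xi=c_\xi^{1/2}K[a_j](\cdot,\xi),\qquad \psi_\xi=c_\xi^{1/2}K[b_j](\cdot,\xi).$$
With $\xi$ running over the disjoint union of the $X_j$, define $Sf=(\langle f,\varphi_\xi\rangle)_\xi$ and $Th=\sum_\xi h_\xi\psi_\xi$.

**Spaces.** Let $s,\rho\in\mathbb R$ and $0<p,q\le\infty$, and put
$$W_j(x)=\prod_i(x_i+2^{-j})^{2\alpha_i+1},\qquad \omega_j=2^{js}W_j^{-\rho/d}.$$
Let $E$ be either $L^p(\ell^q)$ with $p<\infty$, or $\ell^q(L^p)$. For a cutoff $\eta$ define
$$\|f\|_\eta=\big\|(\omega_jP[\eta_j]f)_j\big\|_E,\qquad
\|h\|_{\rm seq}=\Big\|\Big(\sum_{\xi\in X_j}\omega_j(\xi)\,|h_\xi|\,\mu(R_\xi)^{-1/2}\mathbf 1_{R_\xi}\Big)_j\Big\|_E .$$
The first choice of $E$ gives the quasi-norms of $F^{s\rho}_{pq}$ and $f^{s\rho}_{pq}$ in [KPPX]. The second gives those of $B^{s\rho}_{pq}$ and $b^{s\rho}_{pq}$.

**Theorem.** *Let $a,b$ be dual cutoffs and let $\eta$ be any cutoff.*

1. *If $\|h\|_{\rm seq}<\infty$, then $Th$ converges in $\mathcal S'$ and $\|Th\|_\eta\lesssim\|h\|_{\rm seq}$.*
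2. *$TSf=f$ for every $f\in\mathcal S'$.*
3. *$\|Sf\|_{\rm seq}\asymp\|f\|_\eta$ for every $f\in\mathcal S'$, infinite values included.*

*In particular, $F^{s\rho}_{pq}$ and $B^{s\rho}_{pq}$ do not depend on the cutoff.*

Constants may depend on the fixed parameters and cutoffs. They do not depend on $j$, on points or nodes, or on $f$ and $h$.

For $\alpha_i\ge0$ this contains the main results of [KPPX], Theorems 6.7 and 7.4. The choices made there, $n_j=\lfloor C4^j\rfloor+1$ with a constant $C>\sqrt6$ and $z_{n+1}=z_n+2^{j/3}$, are among those allowed here.

**A necessary convention.** In [KPPX] test functions are not required to be even, but they are asserted (Lemma 4.4 there) to be exactly the functions with rapidly decreasing Laguerre coefficients. That assertion needs evenness, and so does the identity $TS=\mathrm{Id}$. Otherwise $\phi\mapsto\partial_1\phi(0)$ is a nonzero distribution annihilating every $\ell_\nu$. Our $\mathcal S$ is the space with the asserted property; see Lemma 3 below and [Pl, §2.2]. Part 3 remains true verbatim for functionals on the larger test space, since both sides depend only on the restriction to $\mathcal S$.

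## 2. Previous work and what is new

The theorem is the Laguerre analogue of the Frazier–Jawerth theorem [FJ]. The only earlier proof I know is the original one. Ivanov, Petrushev and Xu [IPX] sharpened its kernel estimate for special cutoffs.

The heat kernel theory of [CKP, KP] gives frame characterizations in great generality. It assumes the Markov property, which fails here, and its frames are built on maximal nets rather than Gaussian nodes. Maximal function characterizations under Gaussian upper bounds are in [BBD]. Atomic and molecular decompositions in Laguerre settings are in [BD, Pl]. This general theory could replace parts of the original proof, at the cost of developing its functional calculus. It does not estimate the Gaussian weights or treat the large tiles near the last nodes.

What is new here is the following shorter proof and the range $\alpha_i>-1$.

| Task | In [KPPX] | Here |
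|---|---|---|
| Kernel decay | Product formula, Cesàro kernels, Laguerre asymptotics | One Fourier integral of the generating function |
| Kernel derivatives | A second long estimate | Not needed |
| Weights and tiles | Sharp Christoffel function and zero-spacing estimates, quoted | The same generating function, and Sturm comparison |
| Large tiles | Tail asymptotics, with separate cases in several lemmas | Formula (1) applied to $x_i^{2k}g$, used once |
| Norm estimates | Almost orthogonality, a discrete maximal lemma, and comparison of suprema and infima on two grids | Lemma 1 |

The key estimate is Lemma 5: a needlet is localized at scale $2^{-j}$ around *every point of its tile*, however large the tile is. Integrating this estimate in one variable bounds $S$, and integrating it in the other bounds $T$.

Several devices are borrowed. Lemma 1 uses Peetre's maximal function [Pe] and the absorption argument of Strömberg and Torchinsky [ST]. The Fourier representation in Lemma 2 is in the style of Dixmier and Hulanicki; see [H]. Bounding a spectral projector from below by heat kernels, as in Lemma 4, is an idea also used in [CKP].

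### Classical facts used

Besides Gaussian quadrature, we use only the following.

**(A) Laguerre identities** [Sz, §5.1]. The function $u=x^{\alpha+1/2}\ell_n$ satisfies
$$u''+Qu=0,\qquad Q(x)=4n+2\alpha+2-x^2+(\tfrac14-\alpha^2)x^{-2}. \tag{2}$$
The two lowest coefficients of $L_n^\alpha$ give $\sum_{k\le n} z_k^{-2}=n/(\alpha+1)$. With $\ell_{-1}=0$,
$$x^2\ell_k=-\sqrt{(k+1)(k+1+\alpha)}\,\ell_{k+1}+(2k+\alpha+1)\ell_k-\sqrt{k(k+\alpha)}\,\ell_{k-1}, \tag{3}$$
and $(\ell_k^\alpha)'=-x(\ell_k^\alpha+2\sqrt k\,\ell_{k-1}^{\alpha+1})$. For complex $|w|<1$, the Hille–Hardy formula reads
$$G_w(x,y):=\sum_{k\ge0}w^{2k}\ell_k(x)\ell_k(y)=\frac{2}{(1-w^2)^{\alpha+1}}\exp\Big(-\frac{1+w^2}{1-w^2}\,\frac{x^2+y^2}2\Big)\,\mathcal I\Big(\frac{2wxy}{1-w^2}\Big),$$
where $\mathcal I(z)=\sum_k(z/2)^{2k}/(k!\,\Gamma(k+\alpha+1))$.

**(B) The size of the Bessel function** [W, §§7.21–7.23]. For $z\in\mathbb C$ we have $|\mathcal I(z)|\lesssim(1+|z|)^{-\alpha-1/2}e^{|\operatorname{Re}z|}$, with $\asymp$ for $z\ge0$.

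**(C) Sturm comparison.** If $Q\le\lambda^2$ on an interval, the zeros of $u$ in it are at least $\pi/\lambda$ apart. If $Q\ge\lambda^2$ on a closed interval of length $\pi/\lambda$, then $u$ has a zero in it.

**(D) The maximal inequalities** of Hardy–Littlewood and Fefferman–Stein; see [GLY]. On a doubling metric measure space, the maximal operator $M$ is bounded on $L^r$ for $1<r\le\infty$. It is bounded on $L^r(\ell^{\tilde r})$ for $1<r<\infty$ and $1<\tilde r\le\infty$.

## 3. The maximal lemma

Put
$$v_j=2^{-jd}W_j,\qquad D_j(x,y)=1+2^j\|x-y\|,\qquad \kappa=\sum_i|2\alpha_i+1|.$$
The triangle inequality gives
$$D_j(x,z)\le D_j(x,y)D_j(y,z),\qquad v_j(x)\le v_j(y)D_j(x,y)^\kappa. \tag{4}$$

If an interval $I\subset(0,\infty)$ has length $r$ and contains $x$, then $\int_It^{2\alpha+1}dt\asymp r(x+r)^{2\alpha+1}$. So $\mu$ is doubling, and a cube in $\Omega$ of side $\asymp2^{-j}$ containing $x$ has measure $\asymp v_j(x)$. For $k\ge0$, the ball of radius $2^{k-j}$ about $x$ has measure $\lesssim2^{k(d+\kappa)}v_j(x)$. Summing over these balls gives
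$$A_j^\sigma g(x):=\frac1{v_j(x)}\int\frac{|g(y)|}{D_j(x,y)^\sigma}\,d\mu(y)\lesssim Mg(x)\qquad\text{if }\sigma>d+\kappa. \tag{5}$$

**Lemma 1.** *Let $u_j,g_j$ be measurable functions, each $g_j$ bounded. Suppose that $|u_j|+|g_j|\le C_\sigma A_j^\sigma g_j$ on $\Omega$ for all $j$ and all $\sigma>0$. Then*
$$\|(\omega_ju_j)_j\|_E\lesssim\|(\omega_jg_j)_j\|_E .$$

*Proof.* Fix $0<t<\min(1,p,q)$ and a large $\lambda$, and drop the index $j$. Put
$$U(x)=\sup_y\,(|u(y)|+|g(y)|)\,D(x,y)^{-\lambda}.$$
This is finite by the hypothesis and (5). By (4), $D(x,y)^{-\lambda}A^{\lambda-\kappa}g(y)\le A^{\lambda-\kappa}g(x)$. Also $|g(z)|\le|g(z)|^t\big(U(x)D(x,z)^\lambda\big)^{1-t}$. Hence
$$U(x)\lesssim A^{\lambda-\kappa}g(x)\le U(x)^{1-t}A^{\lambda t-\kappa}(|g|^t)(x).$$
Thus $|u|^t\le U^t\lesssim A^{\lambda t-\kappa}(|g|^t)$. Since $\omega(x)\le\omega(z)D(x,z)^{\kappa|\rho|/d}$ and $\lambda$ is large, (5) gives
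$$|\omega_ju_j|^t\lesssim M(|\omega_jg_j|^t).$$
Now apply (D) with exponents $p/t$ and $q/t$. ∎

## 4. Kernels and test functions

Let $1/2\le|w|<1$, and put
$$\varepsilon=|1-w^2|,\qquad \beta_\pm=\operatorname{Re}\frac{1\pm w}{1\mp w}=\frac{1-|w|^2}{|1\mp w|^2}.$$
The real parts of $\frac{1+w^2}{1-w^2}$ and $\frac{2w}{1-w^2}$ are $\frac12(\beta_++\beta_-)$ and $\frac12(\beta_+-\beta_-)$. Inserting (B) in the Hille–Hardy formula therefore gives, for $x,y>0$,
$$|G_w(x,y)|\lesssim\varepsilon^{-1/2}(\varepsilon+xy)^{-\alpha-1/2}\exp\Big(-\frac{\max\beta_\pm}4(x-y)^2-\frac{\min\beta_\pm}4(x+y)^2\Big), \tag{6}$$
with $\asymp$ when $w>0$.

From now on $N=4^j$. For $m\in C_c^\infty(\mathbb R)$ write $K_j^m=K[m(\cdot/N)]$.

**Lemma 2.** *For $m\in C_c^\infty(\mathbb R)$ and $\sigma>0$,*
$$|K_j^m(x,y)|\le C_{m,\sigma}\,v_j(x)^{-1}D_j(x,y)^{-\sigma}e^{-c\|x\|^2/N}.$$

*Proof.* Fourier inversion for $e^tm(t)$ gives $m(t)=\int\chi(\tau)e^{-(1+i\tau)t}d\tau$ with $\chi$ a Schwartz function. Therefore
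$$K_j^m(x,y)=\int_{\mathbb R}\chi(\tau)\prod_{i=1}^dG_w(x_i,y_i)\,d\tau,\qquad w=e^{-(1+i\tau)/(2N)},$$
where the $i$th factor has parameter $\alpha_i$. Sum and integral may be interchanged because $|w|<1$ does not depend on $\tau$.

Write $\langle\tau\rangle=|1+i\tau|$. We have $1-|w|^2\ge1/(2N)$ and $|1-w|\le\langle\tau\rangle/(2N)$. Hence
$$\frac1{2N}\le\varepsilon\le\frac{\langle\tau\rangle}N,\qquad\max\beta_\pm\ge\frac{2N}{\langle\tau\rangle^2},\qquad\min\beta_\pm\ge\frac1{8N}.$$
Since $-\alpha_i-\frac12<\frac12$, (6) yields
$$|G_w(x_i,y_i)|\lesssim\langle\tau\rangle^{1/2}\,2^j\,(N^{-1}+x_iy_i)^{-\alpha_i-1/2}\exp\Big(-\frac{N(x_i-y_i)^2}{2\langle\tau\rangle^2}-\frac{x_i^2}{32N}\Big).$$

Let $D=D_j(x,y)$. From $2^{-j}+y_i\le(2^{-j}+x_i)D$ and $x_i^2\le2x_iy_i+(x_i-y_i)^2$ we get
$$\frac1{4D^2}\le\frac{N^{-1}+x_iy_i}{(2^{-j}+x_i)^2}\le D.$$
Also $\exp(-N\|x-y\|^2/(2\langle\tau\rangle^2))\lesssim(\langle\tau\rangle/D)^{\sigma+\kappa}$. So
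$$\prod_i|G_w(x_i,y_i)|\lesssim\langle\tau\rangle^{d/2+\sigma+\kappa}\,v_j(x)^{-1}D^{-\sigma}e^{-\|x\|^2/(32N)}.$$
Integrate this against $|\chi(\tau)|$. ∎

The next lemma is standard. We include its proof because of the convention discussed in §1.

**Lemma 3.** *Each Schwartz seminorm of $\ell_\nu$ grows at most polynomially in $|\nu|$. For $\phi\in\mathcal S$, the coefficients $\phi_\nu$ decrease rapidly and $\phi=\sum\phi_\nu\ell_\nu$ in $\mathcal S$. Consequently the coefficients of any $f\in\mathcal S'$ grow at most polynomially and determine $f$.*

*Proof.* For the first claim take $d=1$. Choose $m\ge0$ with $m=1$ on $[0,1]$, and $j$ with $k\le4^j\le4(k+1)$. Then $\ell_k(x)^2\le K_j^m(x,x)$. By Lemma 2, $\sup_x|x^r\ell_k^\alpha(x)|$ grows at most polynomially in $k$, for every $r\in\mathbb N_0$ and $\alpha>-1$. The derivative formula in (A) extends this to all derivatives.

The operator $\mathcal L=\sum_i\big(-\partial_i^2-(2\alpha_i+1)x_i^{-1}\partial_i+x_i^2\big)$ preserves $\mathcal S$, because $\partial_i\phi$ is odd in $x_i$. It is symmetric on $\mathcal S$ with respect to $\mu$, because the boundary terms are $O(x_i^{2\alpha_i+2})$. By (2), $\mathcal L\ell_\nu=\big(4|\nu|+2\sum_i(\alpha_i+1)\big)\ell_\nu$. Hence $|\nu|^r|\phi_\nu|\le\|\mathcal L^r\phi\|_2$ for every $r$. So $\sum\phi_\nu\ell_\nu$ converges in $\mathcal S$, and its sum is $\phi$ by completeness in $L^2$. ∎

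## 5. Nodes and needlets

**Lemma 4.** *Let $\xi\in X_j$. The tile $R_\xi$ has all sides $\gtrsim2^{-j}$ and lies in $(0,C2^j]^d$, and $W_j\asymp W_j(\xi)$ on $R_\xi$. Moreover, at least one of the following holds:*

- **(I)** *$\operatorname{diam}R_\xi\lesssim2^{-j}$ and $c_\xi\lesssim v_j(\xi)$;*
- **(II)** *$c_\xi^{1/2}|g(\xi)|\le e^{-cN}\|g\|_2$ for all $g\in V_{5N/4}$.*

*Proof.* Finitely many nodes can be put in case (I) by adjusting the constants, so let $j$ be large. Write $n=n_j$, so that $2N\le n\lesssim N$. We prove (I) when $\|\xi\|^2\le7N$, and (II) otherwise. The first two steps are in one variable, and their conclusions multiply over the coordinates.

*Tiles.* By (A), $z_1^2\ge(\alpha+1)/n$, so $Q\lesssim n$ on $[z_1,\infty)$. By (C), consecutive zeros are $\gtrsim2^{-j}$ apart. Each $I_k$ contains half of such a gap, so $|I_k|\gtrsim2^{-j}$.

For $x^2\ge4n+2\alpha+3$ we have $Q<0$, and so $(u^2)''=2u'^2-2Qu^2\ge0$. On this half-line $u^2$ is convex and tends to $0$, so a zero there would force $u$ to vanish from then on. Hence $z_n\lesssim2^j$, and every $I_k$ lies in $(0,C2^j]$.

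For $9\alpha^2/n<x^2<3.6n$ we have $Q\ge0.4n-n/9>n/4$. By (C), every subinterval of $(0,\sqrt{3.6n})$ of length $(3|\alpha|+7)/\sqrt n$ contains a zero. Since $7N\le3.5n$, it follows that $z_1^2\le7N$, and that $|I_k|\lesssim2^{-j}$ whenever $z_k^2\le7N$. For the remaining $k$ we have $z_k>2^j$ and $I_k\subset[z_k/2,C2^j]$. In both cases $x+2^{-j}\asymp z_k+2^{-j}$ on $I_k$.

*Weights of inner nodes.* Let $z=z_k$ with $z^2\le7N\le3.5n$, and put $\Lambda=\sum_{r<n}\ell_r(z)^2$. Applying (1) to $g=\sum_{r<n}\ell_r(z)\ell_r$ gives $\gamma_k\le1/\Lambda$. By the two-sided form of (6) with $w=e^{-2\theta}$,
$$Z(\theta):=\sum_{r\ge0}e^{-4r\theta}\ell_r(z)^2\asymp\theta^{-1/2}(\theta+z^2)^{-\alpha-1/2}e^{-z^2\tanh\theta}\qquad(0<\theta\le\tfrac14).$$
Since $\tanh2\theta-\tanh\theta\le\theta$, there is $C_1=C_1(\alpha)\ge1$ such that $Z(\theta)\le C_1e^{\theta z^2}Z(2\theta)$ for $\theta\le\frac18$. The number $e^{-8r\theta}-e^{-4n\theta}e^{-4r\theta}$ is always at most $1$, and is nonpositive for $r\ge n$. Therefore
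$$\Lambda\ge Z(2\theta)-e^{-4n\theta}Z(\theta)\ge\big(1-C_1e^{-n\theta/2}\big)Z(2\theta).$$
Taking $\theta=2\log(2C_1)/n$ gives
$$\gamma_k\le2/Z(2\theta)\lesssim n^{-1/2}(n^{-1}+z^2)^{\alpha+1/2}\asymp2^{-j}(z+2^{-j})^{2\alpha+1}.$$
This proves (I) when $\|\xi\|^2\le7N$.

*Outer nodes.* Suppose $\xi_i^2>7N$ for some $i$. By (3), multiplication by $x_i^2$ is a sum of three weighted shifts, and maps $V_r$ to $V_{r+1}$ with norm at most $4r+C$. Let $g\in V_{5N/4}$ and $k=N/4$. Then $x_i^{2k}g\in V_{3N/2}\subset V_{n-1}$, so (1) gives
$$(7N)^k\,c_\xi^{1/2}|g(\xi)|\le\|x_i^{2k}g\|_2\le(6N+C)^k\|g\|_2 .$$
For large $N$ this is (II). ∎

By the lower bound on the sides, each $y\in R_\xi$ lies in a cube $J_y\subset R_\xi$ of side $c2^{-j}$. Thus
$$\mu(R_\xi)\ge\mu(J_y)\asymp v_j(y). \tag{7}$$

**Lemma 5.** *Let $m\in C_c^\infty(\mathbb R)$ vanish on $[5/4,\infty)$, and let $\sigma>0$. For all $\xi\in X_j$, $y\in R_\xi$ and $x\in\Omega$,*
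$$\Big(\frac{c_\xi}{\mu(R_\xi)}\Big)^{1/2}|K_j^m(x,\xi)|\le\frac{C_{m,\sigma}}{v_j(x)\,D_j(x,y)^\sigma}.$$
*The same holds with $v_j(y)$ in place of $v_j(x)$.*

*Proof.* In case (I), $c_\xi\lesssim\mu(R_\xi)$ by (7), and $D_j(x,\xi)\asymp D_j(x,y)$. So Lemma 2 gives the claim.

In case (II) take $g=K_j^m(x,\cdot)\in V_{5N/4}$. By Lemma 2,
$$\|g\|_2^2=K_j^{|m|^2}(x,x)\lesssim v_j(x)^{-1}e^{-c\|x\|^2/N}.$$
Put $r=N+\|x\|^2/N$. By (II), (7) and (4), the left side of the claim is $\lesssim v_j(x)^{-1}D_j(x,y)^{\kappa/2}e^{-cr}$. Since $\|y\|\lesssim2^j$, we have $D_j(x,y)\lesssim N+2^j\|x\|\lesssim r^2$. So $e^{-cr}\lesssim D_j(x,y)^{-\sigma-\kappa/2}$, as required.

The last statement follows from (4), since $\sigma$ is arbitrary. ∎

## 6. Proof of the theorem

To a sequence $h$ and a distribution $f$ we attach the bounded functions
$$H_j=\sum_{\xi\in X_j}|h_\xi|\,\mu(R_\xi)^{-1/2}\mathbf 1_{R_\xi},\qquad g_j=P[\bar a_j]f\in V_N.$$
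By Lemma 4, $\|h\|_{\rm seq}\asymp\|(\omega_jH_j)_j\|_E$. By definition, $(Sf)_\xi=c_\xi^{1/2}g_j(\xi)$ for $\xi\in X_j$.

**Step 1: convergence and reconstruction.** For $\phi\in\mathcal S$ and $\xi\in X_j$, (1) and Lemma 3 give
$$\Big|\int\psi_\xi\phi\,d\mu\Big|=c_\xi^{1/2}\big|P[b_j]\phi(\xi)\big|\le\|P[b_j]\phi\|_2=O(2^{-jL})\quad\text{for every }L.$$
Since $\#X_j\lesssim4^{jd}$, the series $Th$ converges absolutely on each test function whenever $\max_{\xi\in X_j}|h_\xi|=O(2^{Cj})$ for some $C$. By the Banach–Steinhaus theorem it then converges in $\mathcal S'$.

This growth condition holds if $\|h\|_{\rm seq}<\infty$. Indeed, $\omega_j(\xi)\mu(R_\xi)^{1/p-1/2}|h_\xi|\le\|h\|_{\rm seq}$, while $\omega_j(\xi)^{\pm1}$ and $\mu(R_\xi)^{\pm1}$ are $O(2^{Cj})$ by Lemma 4 and (7). It also holds for $h=Sf$, by Lemma 3 and the bound $|(Sf)_\xi|\le\|g_j\|_2$ from (1).

By (1) again,
$$\sum_{\xi\in X_j}(Sf)_\xi\psi_\xi=\int K[b_j](\cdot,y)\,g_j(y)\,d\mu(y)=P[\bar a_jb_j]f.$$
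Since $\sum_j\bar a_jb_j=1$, the distributions $TSf$ and $f$ have the same coefficients. This proves part 2.

**Step 2: analysis.** Let $h=Sf$. Fix $m\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,1]$ and to $0$ on $[5/4,\infty)$. Then
$$g_j(z)=\int K_j^m(x,z)\,g_j(x)\,d\mu(x).$$
Lemma 2 and the symmetry of the kernel give $|g_j|\lesssim A_j^\sigma g_j$. For $y\in R_\xi$, Lemma 5 gives
$$H_j(y)=\Big(\frac{c_\xi}{\mu(R_\xi)}\Big)^{1/2}|g_j(\xi)|\lesssim A_j^\sigma g_j(y),$$
and $H_j$ vanishes off the tiles. Lemma 1 now yields
$$\|Sf\|_{\rm seq}\lesssim\|f\|_{\bar a}. \tag{8}$$

**Step 3: synthesis.** Let $\|h\|_{\rm seq}<\infty$. Terms with a negative level are read as zero. Since $\eta_kb_j=0$ for $|k-j|\ge2$,
$$P[\eta_k]Th=\sum_{l=-1}^1u^l_{k-l},\qquad\text{where}\quad u_j^l=\sum_{\xi\in X_j}h_\xi c_\xi^{1/2}K[\eta_{j+l}b_j](\cdot,\xi).$$
If $j\ge1$ and $j+l\ge1$, the kernel here is $K_j^m$ with $m(t)=\eta(4^{1-l}t)b(4t)$. If $j=l=0$, it is $K_0^m$ for a bump function $m$ at the origin. Otherwise it is zero. So Lemma 5, applied to four fixed functions $m$, gives
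$$|u_j^l(x)|\le\sum_{\xi\in X_j}\int_{R_\xi}H_j(y)\Big(\frac{c_\xi}{\mu(R_\xi)}\Big)^{1/2}|K_j^m(x,\xi)|\,d\mu(y)\lesssim A_j^\sigma H_j(x).$$
Also $H_j(y)\lesssim A_j^\sigma H_j(y)$, because $H_j$ is constant on the cube $J_y$ of (7). Lemma 1 yields $\|(\omega_ju_j^l)_j\|_E\lesssim\|h\|_{\rm seq}$. Since $\omega_{j\pm1}\asymp\omega_j$, summing over $l$ gives
$$\|Th\|_\eta\lesssim\|h\|_{\rm seq}. \tag{9}$$
This proves part 1.

**Step 4: conclusion.** By part 2, (9) and (8), every $f\in\mathcal S'$ satisfies
$$\|f\|_\eta=\|TSf\|_\eta\lesssim\|Sf\|_{\rm seq}\lesssim\|f\|_{\bar a}.$$
Every cutoff has a dual, so $\eta$ and $\bar a$ can be any two cutoffs. Hence all the quasi-norms $\|\cdot\|_\eta$ are equivalent, and the same chain of inequalities proves part 3. ∎
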